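\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\defn}[1]{\textsl{#1}}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\top}{\operatorname{top}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}
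\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\filt}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}^{\leq 1}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}

\begin{document}
\title{Heredity modules and algebras of global dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Dlab and Ringel, a non-zero algebra of global dimension at most two has a heredity ideal. In global dimension three there may be no heredity ideal, and even no exceptional object in the derived category.
We introduce heredity modules, which are bricks of projective dimension at most one whose evaluation map into the algebra is non-zero and injective.
We show that every non-zero Artin algebra $A$ of global dimension at most three has a heredity module $X$, and that the bound three is sharp.
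The trace ideal of $X$ is either a heredity ideal, or a square-zero ideal obtained by idempotent truncation from a heredity ideal of $\End_A(A\oplus X)$.
In both cases, factoring it out preserves the Cartan determinant and finiteness of global dimension.

As an application, we show that $A$ has a full exceptional sequence of modules, or else a brick whose self-extensions are non-zero and concentrated in degree one.
In particular, representation-finite and $\tau$-tilting finite algebras of global dimension at most three have full exceptional sequences.
We also show that a counterexample of minimal length to the Cartan determinant conjecture has global dimension at least four.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quasi-hereditary algebras, due to Cline, Parshall and Scott \cite{CPS88}, are the algebras that can be reduced to zero by repeatedly factoring out a heredity ideal.
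Much of their theory rests on this reduction. It shows that they have finite global dimension \cite{DR89} and Cartan determinant one \cite{BF89}, and that their standard modules form a full exceptional sequence.
Adachi, Chan, Kimura and Tsukamoto \cite{ACKT} recently showed how to read off quasi-hereditary structures from tilting modules by iterated idempotent truncation.

Here we are concerned with the existence of such a reduction under a homological assumption alone.
The classical results are in global dimension two: such an algebra has Cartan determinant one by Zacharia \cite{Z83}, and is quasi-hereditary by Dlab and Ringel \cite{DR89}.
Uematsu and Yamagata \cite{UY90} found that the latter fails in global dimension three.
In fact, one of the algebras studied by Happel \cite{H91} has global dimension three and no exceptional object at all; see Example \ref{eg:three}.
This leads to the following question.

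\begin{question}\label{quest:main}
What takes the place of a heredity ideal in global dimension three?
\end{question}

Our answer is to allow the ideal to be the trace of a non-projective module.

\begin{definition}[Definition \ref{def:heredity}]
Let $A$ be an Artin algebra. An $A$-module $X$ is a \emph{heredity module} if $\pdim X\leq 1$, the ring $D:=\End_A(X)$ is a division ring, and the evaluation map
\[
\Hom_A(X,A)\otimes_D X\longrightarrow A
\]
is non-zero and injective. We denote its image by $I_X$.
\end{definition}

The projective heredity modules are the indecomposable projective modules whose trace is a heredity ideal.
The following is our first main result.

\begin{theorem}[Theorems \ref{thm:existence} and \ref{thm:hidden}, Corollary \ref{cor:reduction}]\label{mainthm1}
Let $A$ be a non-zero Artin algebra. Then the following statements hold.
\begin{itemize}
\item[(1)] If $\gldim A\leq 3$, then every non-zero projective $A$-module contains a heredity module.
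\item[(2)] Let $X$ be a non-projective heredity module. Then $I_X^2=0$, and the endomorphisms of $A\oplus X$ factoring through $\add X$ form a heredity ideal of $\End_A(A\oplus X)$ with factor algebra $A/I_X$.
\item[(3)] Let $X$ be any heredity module. Then $A$ and $A/I_X$ have the same Cartan determinant, and one of them has finite global dimension if, and only if, the other does.
\end{itemize}
\end{theorem}

Thus an algebra of global dimension three always acquires a heredity ideal after at most one simple module is adjoined, and this ideal meets the original algebra non-trivially.
Part (1) is optimal, as there is an algebra of global dimension four without heredity modules (Example \ref{eg:four}).

A heredity module without self-extensions admits a second reduction, which lowers the number of simple modules and does not raise the global dimension. Iterating it gives our second main result.

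\begin{theorem}[Theorem \ref{thm:dichotomy} and Corollary \ref{cor:finite}]\label{mainthm2}
Let $A$ be an Artin algebra with $\gldim A\leq 3$. Then at least one of the following holds.
\begin{itemize}
\item[(a)] There is a full exceptional sequence of $A$-modules.
\item[(b)] There is a brick $Z$ with $\Ext_A^1(Z,Z)\neq 0$ and $\Ext_A^{>1}(Z,Z)=0$.
\end{itemize}
In particular, (a) holds if $A$ is representation-finite, or is a $\tau$-tilting finite algebra over a field, or has weakly positive Euler form.
\end{theorem}

We refer to \cite{AT} for the relation between full exceptional sequences and a dg version of quasi-hereditary algebras.

Theorem \ref{mainthm1} also bears on the Cartan determinant conjecture, which predicts that an Artin algebra of finite global dimension has Cartan determinant one.
Besides the cases above, it is known for positively graded algebras and algebras with radical cube zero \cite{W83,FZH86}, for left serial rings \cite{BFVZ85}, and for representation-finite algebras \cite{E26,CG26}.
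We deduce that a counterexample of minimal length has global dimension at least four (Corollary \ref{cor:minimal}).
This falls short of proving the conjecture for all algebras of global dimension three. The factor algebra $A/I_X$ can have global dimension four (Example \ref{eg:jump}), so Theorem \ref{mainthm1} cannot simply be iterated.

Finally, let us indicate where the ingredients come from.
The proof of Theorem \ref{mainthm1}(1) adapts the minimality argument of \cite{Z83,DR89}, replacing projective modules by modules of projective dimension at most one.
Other reductions for the Cartan determinant can be found in \cite{HY90,Y93,QH16,IP20}, and our comparison of $A$ with $\End_A(A\oplus X)$ is an instance of the idempotent reduction of \cite{Z83,IP20}.
For the algebra of Example \ref{eg:three}, the passage to a quasi-hereditary algebra with one more simple module is familiar from counterexamples to the derived Jordan--H\"older property \cite{Ku13,Ka17}; see also Orlov's description of such algebras as twisted tensor products \cite{O23}.
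Theorem \ref{mainthm1} shows that this extra heredity ideal is available for every algebra of global dimension three.
The reduction used for Theorem \ref{mainthm2} is the perpendicular calculus of Geigle and Lenzing \cite{GL91}.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} collects the facts we need on heredity ideals and exceptional sequences.
In Section \ref{sec:heredity} we prove Theorem \ref{mainthm1} and give examples marking its limits.
Section \ref{sec:exceptional} treats heredity modules without self-extensions and contains the proof of Theorem \ref{mainthm2}.

\section{Preliminaries}\label{sec:prelim}

All algebras are Artin algebras over a commutative artinian ring $R$, and modules are finitely generated right modules.
We write $|A|$ for the number of isomorphism classes of simple $A$-modules, and $P(i)$, $S(i)$ for the indecomposable projective modules and their tops.
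The \defn{Cartan matrix} of $A$ is $C_A:=([P(i):S(j)])_{i,j}$. The zero algebra has Cartan determinant one and global dimension zero by convention.

Maps are composed from right to left, so that $X$ is a left $\End_A(X)$-module and $\Hom_A(X,Y)$ is a right $\End_A(X)$-module. Paths in a quiver are composed from left to right.
A \defn{brick} is a module whose endomorphism ring is a division ring.

\subsection{Heredity ideals}
Let $\varepsilon$ be an idempotent of an algebra $\Lambda$. The ideal $\Lambda\varepsilon\Lambda$ is a \defn{heredity ideal} if it is a projective $\Lambda$-module and $\varepsilon\Lambda\varepsilon$ is semisimple.

\begin{lemma}[{\cite{DR89,BF89}}]\label{lem:heredity-ideal}
Assume that $D:=\varepsilon\Lambda\varepsilon$ is a division ring, and let $\overline{\Lambda}:=\Lambda/\Lambda\varepsilon\Lambda$.
Then $\Lambda\varepsilon\Lambda$ is a heredity ideal if, and only if, the multiplication map $\Lambda\varepsilon\otimes_D\varepsilon\Lambda\rightarrow\Lambda$ is injective. In this case,
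\[
\gldim\overline{\Lambda}\leq\gldim\Lambda\leq\gldim\overline{\Lambda}+2
\quad\text{and}\quad
\det C_\Lambda=\det C_{\overline{\Lambda}}.
\]
\end{lemma}

\subsection{Modules of projective dimension at most one}
Let $\calP\subseteq\mod A$ be the full subcategory of modules of projective dimension at most one.

\begin{lemma}\label{lem:kernel}
If $\gldim A\leq 3$, then the kernel of every morphism between modules in $\calP$ lies in $\calP$.
\end{lemma}

\begin{proof}
Let $f:Y\rightarrow Y'$ be such a morphism. From $0\rightarrow\Img f\rightarrow Y'\rightarrow\Cok f\rightarrow 0$ and $\pdim\Cok f\leq 3$, we get $\pdim\Img f\leq 2$.
The sequence $0\rightarrow\Ker f\rightarrow Y\rightarrow\Img f\rightarrow 0$ then gives $\pdim\Ker f\leq 1$.
\end{proof}

\subsection{Exceptional sequences}\label{subsec:exc}
Assume that $\gldim A<\infty$.
A brick $E$ is \defn{exceptional} if $\Ext_A^{>0}(E,E)=0$.
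A sequence $(E_1,\dots,E_m)$ of exceptional modules is an \defn{exceptional sequence} if $\Ext_A^{\geq 0}(E_j,E_i)=0$ for all $j>i$.
It is \defn{full} if the smallest thick subcategory of $\Db(\mod A)$ containing all the $E_i$ is $\Db(\mod A)$ itself, or equivalently, contains $A$.

The \defn{Euler form} on $K_0(\mod A)$ is given by
\[
\chi_A(M,N):=\sum_{i\geq 0}(-1)^i\operatorname{length}_R\Ext_A^i(M,N).
\]
It is non-degenerate, because $\chi_A(P(i),S(j))\neq 0$ exactly when $i=j$.
It is \defn{weakly positive} if $\chi_A(M,M)>0$ for every non-zero module $M$.

\section{Heredity modules}\label{sec:heredity}

In this section, we construct heredity modules and relate them to heredity ideals.

\subsection{Definition and existence}
For a brick $X$ with $D:=\End_A(X)$ and any module $Y$, consider
\[
\ev_Y:\Hom_A(X,Y)\otimes_D X\longrightarrow Y,\qquad f\otimes x\mapsto f(x).
\]
A choice of a $D$-basis $f_1,\dots,f_r$ of $\Hom_A(X,Y)$ identifies $\ev_Y$ with $(f_1,\dots,f_r):X^{\oplus r}\rightarrow Y$.
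The image $I_X$ of $\ev_A$ is the trace of $X$ in $A$, and is a two-sided ideal.

\begin{definition}\label{def:heredity}
A brick $X\in\calP$ is called a \defn{heredity module} if $\ev_A$ is non-zero and injective.
\end{definition}

In this case $I_X\cong X^{\oplus r}$ for some $r\geq 1$.
By Lemma \ref{lem:heredity-ideal}, an indecomposable projective module $\varepsilon A$ is a heredity module exactly when $I_{\varepsilon A}=A\varepsilon A$ is a heredity ideal.

\begin{theorem}\label{thm:existence}
Assume that $\gldim A\leq 3$, and let $P$ be a non-zero projective $A$-module.
Let $X$ have minimal length among the non-zero submodules of $P$ that lie in $\calP$.
Then $X$ is a brick and $\ev_Y$ is injective for every $Y\in\calP$.
In particular, $X$ is a heredity module.
\end{theorem}

\begin{proof}
Such an $X$ exists since $P\in\calP$, and it has the following property:
\begin{equation}\label{eq:minimal}
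\text{the only submodules of $X$ that lie in $\calP$ are $0$ and $X$.}
\end{equation}
By Lemma \ref{lem:kernel} and \eqref{eq:minimal}, every non-zero endomorphism of $X$ is injective, and hence invertible. Thus $D:=\End_A(X)$ is a division ring.

Let $Y\in\calP$. We show by induction on $r$ that $f:=(f_1,\dots,f_r):X^{\oplus r}\rightarrow Y$ is injective whenever $f_1,\dots,f_r$ are linearly independent over $D$. The case $r=0$ is trivial.

Let $r\geq 1$, and suppose that $K:=\Ker f$ is non-zero. By Lemma \ref{lem:kernel}, we have $K\in\calP$.
Let $p_i:K\rightarrow X$ be the $i$-th projection.
The induction hypothesis says that $K$ meets $X^{\oplus(r-1)}\oplus 0$ trivially, so $p_r$ is injective.
Its image is a non-zero submodule of $X$ lying in $\calP$, so $p_r$ is an isomorphism by \eqref{eq:minimal}.
The equality $\sum_i f_ip_i=0$ now yields
\[
f_r+\sum_{i<r}f_i\,(p_ip_r^{-1})=0
\]
with $p_ip_r^{-1}\in D$. This contradicts linear independence. Hence $\ev_Y$ is injective.

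Finally, $\Hom_A(X,A)\neq 0$ because $X$ is a non-zero submodule of a projective module.
\end{proof}

\subsection{From heredity modules to heredity ideals}
The next theorem requires no assumption on the global dimension.

\begin{theorem}\label{thm:hidden}
Let $X$ be a non-projective heredity $A$-module. Put $M:=A\oplus X$ and $\Lambda:=\End_A(M)$, and let $e,\varepsilon\in\Lambda$ be the idempotents corresponding to $A$ and $X$, so that $e\Lambda e=A$.
Then the following statements hold.
\begin{itemize}
\item[(1)] $XI_X=0$ and $I_X^2=0$.
\item[(2)] $\Lambda\varepsilon\Lambda$ is a heredity ideal with $e(\Lambda\varepsilon\Lambda)e=I_X$ and $\Lambda/\Lambda\varepsilon\Lambda\cong A/I_X$.
\item[(3)] $\det C_\Lambda=\det C_A$.
\item[(4)] $\gldim\Lambda\leq\gldim A+1$ and $\gldim A\leq\gldim\Lambda+1$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $D:=\End_A(X)$ and $F:=\Hom_A(M,-):\mod A\rightarrow\mod\Lambda$.
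The functor $F$ is left exact and identifies $\add M$ with the category of projective $\Lambda$-modules.
Since $X$ is a non-projective brick,
\begin{equation}\label{eq:stable}
\text{no non-zero endomorphism of $X$ factors through a projective module.}
\end{equation}

(1) For $x\in X$ and $f:X\rightarrow A$, the endomorphism $y\mapsto xf(y)$ of $X$ factors through $A$, so it is zero by \eqref{eq:stable}.
Hence $XI_X=0$. As $I_X\in\add X$, we also get $I_X^2=0$.

(2) The map $\ev_M=\ev_A\oplus\ev_X$ is injective, since $\ev_X$ is an isomorphism. Hence so is $F(\ev_M)$.
As $\Hom_A(X,M)$ is a free $D$-module, we have
\[
F\bigl(\Hom_A(X,M)\otimes_D X\bigr)\cong\Hom_A(X,M)\otimes_D\Hom_A(M,X)=\Lambda\varepsilon\otimes_D\varepsilon\Lambda,
\]
and under this isomorphism $F(\ev_M)$ is the multiplication map. By Lemma \ref{lem:heredity-ideal}, $\Lambda\varepsilon\Lambda$ is a heredity ideal.

The ideal $e\Lambda\varepsilon\Lambda e$ of $A$ consists of the sums of elements $fg(1)$ with $g:A\rightarrow X$ and $f:X\rightarrow A$, so it equals $I_X$.
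Since $e+\varepsilon=1$, we obtain $\Lambda/\Lambda\varepsilon\Lambda\cong e\Lambda e/e\Lambda\varepsilon\Lambda e=A/I_X$.

(3) Let $S$ be the top of $F(X)=\Hom_A(A,X)\oplus D$, whose radical is $\Hom_A(A,X)$.
Take a projective resolution $0\rightarrow P_1\rightarrow P_0\rightarrow X\rightarrow 0$.
Every map $A\rightarrow X$ lifts to $P_0$, while no non-zero element of $D$ does, by \eqref{eq:stable}.
Thus we have a projective resolution
\begin{equation}\label{eq:res}
0\rightarrow F(P_1)\rightarrow F(P_0)\rightarrow F(X)\rightarrow S\rightarrow 0.
\end{equation}

The indecomposable projective $\Lambda$-modules are $F(X)$ and the modules $F(P(i))$.
Moreover, $[F(P(i)):\top F(P(j))]=[P(i):S(j)]$, as both numbers equal the length of $\Hom_A(P(j),P(i))$ over $\End_A(P(j))$.
By \eqref{eq:res}, adding suitable integer multiples of the other rows of $C_\Lambda$ to the row of $F(X)$ produces the matrix
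\[
\begin{bmatrix} C_A & * \\ 0 & 1\end{bmatrix}.
\]
Hence $\det C_\Lambda=\det C_A$.

(4) We first claim that $\pdim_\Lambda F(Y)\leq\pdim_A Y+1$ for every $Y\in\mod A$ of finite projective dimension $m$.
This is clear for $m=0$. For $m\geq 1$, a projective cover $P\rightarrow Y$ gives an exact sequence
\[
0\rightarrow F(\Omega Y)\rightarrow F(P)\rightarrow F(Y)\rightarrow N\rightarrow 0
\]
with $Ne=0$. By \eqref{eq:stable}, we have $\Lambda/\Lambda e\Lambda\cong D$. So $N\in\add S$, and $\pdim N\leq 2$ by \eqref{eq:res}.
By induction on $m$, we get
\[
\pdim F(Y)\leq\max\{\pdim F(\Omega Y)+1,\,2\}\leq m+1,
\]
as claimed.

Now assume that $g:=\gldim A$ is finite. Since $X$ is not projective, $g\geq 1$, and so $\pdim S\leq g+1$.
A map $M\rightarrow P(i)$ is a split epimorphism exactly when it is surjective, so $\rad F(P(i))=F(\rad P(i))$.
By the claim, this module has projective dimension at most $g$.
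Hence all simple $\Lambda$-modules have projective dimension at most $g+1$.

For the second inequality, let $Y\in\mod A$. Applying the exact functor $(-)e$ to a minimal projective resolution of $F(Y)$ gives a resolution of $Y$, of length at most $\gldim\Lambda$, by modules in $\add M\subseteq\calP$.
Thus $\pdim Y\leq\gldim\Lambda+1$.
\end{proof}

\begin{corollary}\label{cor:reduction}
For every heredity $A$-module $X$, we have
\[
\det C_{A/I_X}=\det C_A,\qquad \gldim A/I_X\leq\gldim A+1,\qquad \gldim A\leq\gldim A/I_X+3.
\]
\end{corollary}

\begin{proof}
If $X$ is projective, apply Lemma \ref{lem:heredity-ideal} to $A$. Otherwise, apply it to $\Lambda$ and use Theorem \ref{thm:hidden}.
\end{proof}

This completes the proof of Theorem \ref{mainthm1}. It has the following consequence for the Cartan determinant conjecture.

\begin{corollary}\label{cor:minimal}
Let $\mathcal{C}$ be a class of Artin algebras closed under factor algebras.
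Suppose that $A$ has minimal length among the algebras in $\mathcal{C}$ that have finite global dimension and Cartan determinant different from one.
Then $A$ has no heredity module. In particular, $\gldim A\geq 4$.
\end{corollary}

\begin{proof}
If $X$ were a heredity module, then $A/I_X$ would be a shorter such algebra by Corollary \ref{cor:reduction}.
The last assertion follows from Theorem \ref{thm:existence}.
\end{proof}

\subsection{Examples}
Let $\Bbbk$ be an algebraically closed field. The first two algebras below belong to the family studied in \cite{H91}.
We begin with one for which non-projective heredity modules are needed.

\begin{example}\label{eg:three}
Let $A$ be given by the quiver with arrows $a,c:1\rightarrow 2$ and $b:2\rightarrow 1$, and the relations $ba=cb=0$.
Then $P(1)$ has basis $e_1,a,c,ab,abc$, and $P(2)$ has basis $e_2,b,bc$.
We have $aA\cong P(2)$, so
\[
X:=\rad P(2)=bA\cong P(1)/aA
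\]
is a two-dimensional brick of projective dimension one.
Since $\rad P(1)\cong P(2)\oplus S(2)$, we get $\gldim A=3$.

The space $\Hom_A(X,A)\cong\{x\in Ae_1\mid xa=0\}$ has basis $b,ab$, and $I_X=AbA$ has dimension four.
Thus $X$ is a heredity module, and $A/I_X$ is the Kronecker algebra.

On the other hand, the class $v=x[P(1)]+y[P(2)]$ satisfies $\chi_A(v,v)=2(x+y)^2\neq 1$.
So $\Db(\mod A)$ has no exceptional object, and $A$ has no non-zero heredity ideal.
\end{example}

Next, we show that Theorem \ref{thm:existence} does not extend to global dimension four.

\begin{example}\label{eg:four}
Let $A$ be given by the quiver with arrows $a,c:1\rightarrow 2$ and $b,d:2\rightarrow 1$, and the relations $ba=cb=da=dc=0$.
We have
\[
aA\cong P(2),\qquad bA\cong P(1)/aA,\qquad cA\cong P(2)/bA,\qquad dA\cong S(1)=P(1)/(aA\oplus cA),
\]
and these have projective dimensions $0,1,2,3$. Since $\rad P(2)=bA\oplus dA$, we get $\gldim A=4$.
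The modules $P(1)$ and $P(2)$ have Loewy lengths five and four, and neither is a brick.
Right multiplication by $d$ is injective on $Ae_2$, so $\soc A_A\in\add S(1)$.

Suppose that $X$ is a heredity module. As $X$ embeds in $A$, it contains $S(1)$, and $X\neq S(1)$ because $\pdim S(1)=3$.
Since $X$ is a brick, $S(1)$ is not a quotient of $X$. So the projective cover of $X$ lies in $\add P(2)$.
Its kernel is projective of Loewy length at most three, and hence zero.
Thus $X$ is a projective brick, a contradiction.
\end{example}

Finally, the bound $\gldim A/I_X\leq\gldim A+1$ is attained in global dimension three.

\begin{example}\label{eg:jump}
Let $A$ be given by the quiver
\[
1\xrightarrow{\alpha}2\xrightarrow{\beta}3\xrightarrow{\gamma}4\xrightarrow{\delta}5,
\qquad 2\xrightarrow{\beta'}6\xrightarrow{\gamma'}4,
\]
and the relations $\alpha\beta=\alpha\beta'=\gamma\delta=0$ and $\beta\gamma=\beta'\gamma'$.
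There is an exact sequence
\[
0\rightarrow P(4)\rightarrow P(3)\oplus P(6)\rightarrow P(2)\rightarrow P(1)\rightarrow S(1)\rightarrow 0,
\]
and the simple modules $S(1),\dots,S(6)$ have projective dimensions $3,2,2,1,0,1$.

The brick $X:=P(6)/\gamma'\delta A$ has projective dimension one. The space $\Hom_A(X,A)$ is spanned by the isomorphism $X\cong\beta'A$, so $X$ is a heredity module.
In $A/I_X$ we have $\beta'=0$ and $\alpha\beta=\beta\gamma=\gamma\delta=0$. Hence $S(1)$ has projective dimension four over $A/I_X$.
\end{example}

\section{Exceptional sequences via heredity modules}\label{sec:exceptional}

The aim of this section is to prove Theorem \ref{mainthm2}.

\subsection{Heredity modules without self-extensions}
For $X\in\calP$, let
\[
X^\perp:=\{N\in\mod A\mid\Hom_A(X,N)=0=\Ext_A^1(X,N)\}.
\]
This subcategory is closed under kernels, cokernels and extensions \cite[Proposition 1.1]{GL91}.

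\begin{proposition}\label{prop:perp}
Assume that $\gldim A<\infty$, and let $X$ be a heredity module with $\Ext_A^1(X,X)=0$.
Then there are an Artin algebra $B$ and an exact fully faithful functor $G:\mod B\rightarrow\mod A$ with essential image $X^\perp$ such that the following statements hold.
\begin{itemize}
\item[(1)] $\Ext_B^i(N,N')\cong\Ext_A^i(GN,GN')$ for all $N,N'\in\mod B$ and $i\geq 0$. In particular, $\gldim B\leq\gldim A$.
\item[(2)] $|B|<|A|$.
\item[(3)] If $(E_1,\dots,E_m)$ is a full exceptional sequence of $B$-modules, then $(GE_1,\dots,GE_m,X)$ is a full exceptional sequence of $A$-modules.
\end{itemize}
\end{proposition}

\begin{proof}
Since $X$ is a heredity module, there is an exact sequence
\begin{equation}\label{eq:trace}
0\rightarrow X^{\oplus r}\rightarrow A\rightarrow A/I_X\rightarrow 0
\end{equation}
for which $\Hom_A(X,X^{\oplus r})\rightarrow\Hom_A(X,A)$ is bijective.
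As $\Ext_A^1(X,X)=0$, it follows that $\Hom_A(X,A/I_X)=0$.
A basis of $\Ext_A^1(X,A/I_X)$ over $\End_A(X)$ gives an exact sequence
\begin{equation}\label{eq:univ}
0\rightarrow A/I_X\rightarrow L\rightarrow X^{\oplus s}\rightarrow 0
\end{equation}
whose connecting map $\Hom_A(X,X^{\oplus s})\rightarrow\Ext_A^1(X,A/I_X)$ is bijective. Hence $L\in X^\perp$.

Let $N\in X^\perp$. Then $\Ext_A^{\geq 0}(X,N)=0$, so \eqref{eq:trace} and \eqref{eq:univ} show that the composite $A\rightarrow L$ induces isomorphisms
\begin{equation}\label{eq:ext}
\Ext_A^i(L,N)\cong\Ext_A^i(A,N)\quad\text{for all }i\geq 0.
\end{equation}
Thus $L$ is a projective generator of the length category $X^\perp$.
Put $B:=\End_A(L)$. Then $\Hom_A(L,-):X^\perp\rightarrow\mod B$ is an equivalence, and we let $G$ be a quasi-inverse.

(1) The functor $G$ sends a projective resolution of $N$ to a resolution of $GN$ by modules in $\add L$.
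By \eqref{eq:ext}, we have $\Ext_A^{>0}(L,GN')=0$, so this resolution computes $\Ext_A^i(GN,GN')$.

(2) By (1), the map $K_0(\mod B)\rightarrow K_0(\mod A)$ induced by $G$ preserves the Euler forms. It is injective because $\chi_B$ is non-degenerate.
Its image lies in the kernel of the linear form $\chi_A(X,-)$, which is non-zero since $\chi_A(X,X)>0$. Comparing ranks gives $|B|<|A|$.

(3) The sequence is exceptional by (1) and the definition of $X^\perp$.
The functor $G$ extends to a triangle functor between the bounded derived categories. Hence $L\cong G(B)$ lies in the thick subcategory generated by $GE_1,\dots,GE_m$.
By \eqref{eq:trace} and \eqref{eq:univ}, the module $A$ lies in the thick subcategory generated by $L$ and $X$. So the sequence is full.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:dichotomy}
Assume that $\gldim A\leq 3$. Then at least one of the following holds.
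\begin{itemize}
\item[(a)] There is a full exceptional sequence of $A$-modules.
\item[(b)] There is a brick $Z$ with $\Ext_A^1(Z,Z)\neq 0$ and $\Ext_A^{>1}(Z,Z)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
We use induction on $|A|$. If $A=0$, the empty sequence is full.
Otherwise, Theorem \ref{thm:existence} provides a heredity module $X$.
If $\Ext_A^1(X,X)\neq 0$, then (b) holds with $Z=X$.

Assume that $\Ext_A^1(X,X)=0$, and take $B$ and $G$ as in Proposition \ref{prop:perp}.
Since $\gldim B\leq 3$ and $|B|<|A|$, the algebra $B$ satisfies (a) or (b).
In the first case $A$ satisfies (a) by Proposition \ref{prop:perp}(3). In the second case it satisfies (b) by Proposition \ref{prop:perp}(1).
\end{proof}

To exclude (b), we use the subcategory $\filt(Z)$ of modules filtered by copies of a brick $Z$.
It is closed under kernels, cokernels and extensions, and is a length category whose only simple object is $Z$ \cite{R76}.
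For $W\in\filt(Z)$, we write $\soc_Z^t W$ for the $t$-th term of the socle series of $W$ in $\filt(Z)$.

\begin{lemma}\label{lem:uniserial}
Let $Z$ be a brick with $\Ext_A^1(Z,Z)\neq 0$ and $\Ext_A^2(Z,Z)=0$.
Then $\filt(Z)$ has a uniserial object $W_t$ of length $t$ for every $t\geq 1$.
\end{lemma}

\begin{proof}
Take $W_1:=Z$, and suppose that $W_t$ has been constructed.
Since $\Ext_A^2(W_t/\soc_Z^1W_t,Z)=0$, the restriction map
\[
\Ext_A^1(W_t,Z)\longrightarrow\Ext_A^1(\soc_Z^1W_t,Z)\cong\Ext_A^1(Z,Z)
\]
is surjective. So there is an extension $0\rightarrow Z\rightarrow W_{t+1}\rightarrow W_t\rightarrow 0$ that does not split over $\soc_Z^1W_t$.
Then $\soc_Z^1W_{t+1}=Z$, and hence $W_{t+1}$ is uniserial.
\end{proof}

Recall that over a $\tau$-tilting finite algebra, every torsion class is functorially finite, and hence of the form $\Fac M$ for some module $M$ \cite{DIJ19}.
Here $\Fac M$ consists of the quotients of modules in $\add M$.

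\begin{corollary}\label{cor:finite}
Assume that $\gldim A\leq 3$ and that one of the following conditions holds.
\begin{itemize}
\item[(i)] $A$ is representation-finite.
\item[(ii)] $A$ is a finite-dimensional $\tau$-tilting finite algebra over a field.
\item[(iii)] The Euler form of $A$ is weakly positive.
\end{itemize}
Then there is a full exceptional sequence of $A$-modules.
\end{corollary}

\begin{proof}
Suppose not. Then there is a brick $Z$ as in Theorem \ref{thm:dichotomy}(b), and we have the modules $W_t$ of Lemma \ref{lem:uniserial}.

These are indecomposable of unbounded length, so (i) fails.
As $\Ext_A^1(Z,Z)$ is a non-zero vector space over $\End_A(Z)$, we have $\chi_A(Z,Z)\leq 0$, so (iii) fails.

Assume (ii). The smallest torsion class containing $Z$ consists of the modules filtered by quotients of $Z$, and it equals $\Fac M$ for some $M$.
Choose a filtration $0=M_0\subseteq M_1\subseteq\dots\subseteq M_m=M$ whose factors are quotients of $Z$.
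Any map from a quotient of $Z$ to an object $W\in\filt(Z)$ has image in $\soc_Z^1W$.
By induction on $i$, every map $f:M\rightarrow W$ therefore satisfies $f(M_i)\subseteq\soc_Z^iW$.
Since $\soc_Z^mW_{m+1}\neq W_{m+1}$, we get $W_{m+1}\notin\Fac M$. This contradicts $\filt(Z)\subseteq\Fac M$.
\end{proof}

Alternative (b) cannot be dropped from Theorem \ref{thm:dichotomy}, as Example \ref{eg:three} shows.

\end{document}
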